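\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Density Tur\'an Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph of chromatic number $r+1$, and let $d_\ell(H)$ be the threshold above which the pairwise densities of an $\ell$-partite graph force a copy of $H$. Narins and Tran proved that $d_\ell(H)=1-\frac1r$ for all large $\ell$ precisely when $H$ is almost colour-critical. Their argument relies on the graph removal lemma and the Erd\H{o}s--Simonovits stability theorem.

We give a short, self-contained proof. A double count produces one edge lying in many copies of $K_{r+1}$, and $H$ is then found by sampling at random from a matching of such edges. The proof gives an explicit bound on the number of parts required.
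\end{abstract}

\section{Introduction}

Many questions in extremal graph theory ask how dense a graph must be before a prescribed subgraph $H$ appears. This paper concerns a variant proposed by Bollob\'as \cite{Bollobas}, in which the host graph is multipartite and every two of its parts are required to span a dense graph. We first recall what is known, and then describe a simple route to the exact answer when there are many parts.

\subsection{Background}

Let $H$ be a graph with $\chi(H)=r+1\ge2$. For $\ell\ge v(H)$, denote by $d_\ell(H)$ the least real number $d$ with the following property: an $\ell$-partite graph with non-empty parts $V_1,\dots,V_\ell$ contains $H$ whenever
\[
d(V_i,V_j):=\frac{e(V_i,V_j)}{|V_i||V_j|}>d\qquad\text{for all } i\ne j.
\]
Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} showed that $d_\ell(H)$ tends to $1-\frac1r$, the ordinary Tur\'an density of $H$. Limits of this kind have recently been studied for vertex-coloured forbidden graphs by Chen, Lamaison, Li and Liu \cite{CLLL}.

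Whether the limit is attained is a more delicate matter. Pfender \cite{Pfender} proved that it is for cliques, and Narins and Tran \cite{NT} settled the question for every graph by means of the following notion.

\begin{definition}
A graph $H$ with $\chi(H)=r+1$ is \emph{almost colour-critical} if $V(H)$ can be partitioned into sets $A_1,\dots,A_r$ so that $H[A_1]$ has maximum degree at most $1$ and $A_2,\dots,A_r$ are independent.
\end{definition}

\begin{theorem}[Narins and Tran \cite{NT}]\label{thm:main}
Let $H$ be a graph with $\chi(H)=r+1\ge2$.
\begin{itemize}
\item[\rm(1)] If $H$ is not almost colour-critical, then $d_\ell(H)\ge1-\frac1r+\frac{1}{r^2(\ell-1)^2}$ for all $\ell\ge v(H)$.
\item[\rm(2)] If $H$ is almost colour-critical, then $d_\ell(H)=1-\frac1r$ as soon as $\ell$ exceeds a constant $C(H)$.
\end{itemize}
\end{theorem}

The difficulty lies in (2). The proof in \cite{NT} obtains an approximate $r$-colouring of an $H$-free host from the removal lemma and the stability theorem. It then uses several embedding lemmas to locate the parts containing various kinds of exceptional vertices and edges, and passes to a smaller family of parts four times before a final count.

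\subsection{Our results}

We give an elementary proof of Theorem~\ref{thm:main}. Call a multipartite graph \emph{$r$-dense} if $d(V_i,V_j)>1-\frac1r$ for all $i\ne j$, and call a subgraph \emph{transversal} if it has at most one vertex in each part. As in \cite{NT}, the copy of $H$ that we find is transversal. Throughout the paper we put
\[
\eta=\frac{1}{5r\cdot r!},\qquad \delta=\eta^{r+1},\qquad \gamma=\frac{\delta^{r+1}}{2^{r-1}}.
\]

\begin{theorem}\label{thm:key}
Let $H$ be an almost colour-critical graph on $t$ vertices with $\chi(H)=r+1\ge2$. If $\ell\ge2(r+1)^2t^2\gamma^{-t^r}$, then every $r$-dense $\ell$-partite graph contains a transversal copy of $H$.
\end{theorem}

The simplification comes from keeping $H$ out of the structural argument. We look only for a single edge lying in many copies of $K_{r+1}$. The absence of such an edge constrains \emph{every} edge and \emph{every} vertex, so there are no exceptional parts to find and discard. It also bounds the number of copies of $K_{r+1}$, so a greedy argument can replace the removal lemma and the stability theorem. Once one such edge can be found, so can a large transversal matching of them, and a random sample then contains $H$.

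The individual tools have the following origins. Edges in many cliques were studied by Erd\H{o}s \cite{Erdos69} and by Bollob\'as and Nikiforov \cite{BN}, and Nikiforov \cite{Nikiforov} used them to find a complete $r$-partite graph with one added edge. Our Proposition~\ref{prop:edge} is a weak form of \cite[Theorem 1.5]{NT}, which appears there as a separate extension of Pfender's theorem and is not used for Theorem~\ref{thm:main}. We prove it from scratch, but keep an idea from \cite{Pfender,NT}: restrict to parts in which the colour classes are ordered alike, and weigh the edges inside classes against the non-edges between them. The constructions for the lower bounds are those of \cite{BSTT,NT}. Two auxiliary lemmas are credited where they are stated.

\subsection{Organisation}

Section~\ref{sect:prelim} fixes notation and records a counting identity. Theorems~\ref{thm:main} and~\ref{thm:key} are proved in Section~\ref{sect:proof}, and the two auxiliary lemmas in Section~\ref{sect:missing}. Section~\ref{sect:concluding} discusses the number of parts.

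\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. Let $G=(V,E)$ be a graph. The neighbourhood of $v$ is $N(v)$, and $N(u,v)=N(u)\cap N(v)$. For $S,T\subseteq V$, not necessarily disjoint, $e_G(S,T)$ counts the ordered pairs $(u,v)\in S\times T$ with $uv\in E$. We let $\kappa_k(S)$ be the number of ordered $k$-tuples of pairwise adjacent vertices of $S$. Thus $\kappa_0(S)=1$ and
\begin{equation}\label{eq:recursion}
\kappa_{k+1}(S)=\sum_{v\in S}\kappa_k(S\cap N(v)).
\end{equation}
A multipartite graph is \emph{balanced} if its parts have equal size.

\subsection{Bad and missing edges}

An \emph{$r$-partition} of $G$ is a partition of $V$ into \emph{classes} $X_1,\dots,X_r$, some of which may be empty. The word \emph{part} is reserved for the sets $V_i$. An $r$-partition determines two graphs on $V$. The graph $B$ of \emph{bad} edges consists of the edges of $G$ inside classes, and the graph $M$ of \emph{missing} edges consists of the non-edges of $G$ between different classes. Sorting the non-adjacent pairs in $S\times T$ according to whether they lie within a class, we get
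\begin{equation}\label{eq:identity}
|S||T|-e_G(S,T)=\sum_{s=1}^r|S\cap X_s||T\cap X_s|-e_B(S,T)+e_M(S,T).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We dispose of the lower bounds first.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:key}]
For $i\in[\ell]$, let $V_i=\{(i,j,s):j\in[\ell]\setminus\{i\},\ s\in[r]\}$. Join two vertices if they differ in both the first and the third coordinate. This graph is $r$-colourable and all its densities equal $1-\frac1r$. Hence $d_\ell(H)\ge1-\frac1r$, and (2) follows from Theorem~\ref{thm:key}.

Now add the matching that joins $(i,j,1)$ to $(j,i,1)$ for all $i\ne j$. Each density rises by $\frac1{r^2(\ell-1)^2}$. If the new graph contains $H$, then partitioning the copy by third coordinates shows that $H$ is almost colour-critical. This proves (1).
\end{proof}

The main step towards Theorem~\ref{thm:key} is the following statement.

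\begin{prop}\label{prop:edge}
Let $r\ge1$ and $\ell\ge1/\delta$. Every balanced $r$-dense $\ell$-partite graph $G$ on $n$ vertices has an edge $uv$ with $\kappa_{r-1}(N(u,v))>\delta^{r+1}n^{r-1}$.
\end{prop}

To prove it we need a partition with few bad edges. This comes from the degree majorisation argument of Erd\H{o}s \cite{Erdos70}, in the form used by F\"uredi \cite{Furedi}. A quantitatively stronger adaptation of that argument to graphs with few cliques is due to Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh \cite[Theorem 1.2]{BBCLMS}. The crude version below takes only a few lines, given in Section~\ref{sect:missing}.

\begin{lemma}\label{lem:partition}
Let $r\ge1$ and $0<\varepsilon\le1$. If a graph $G=(V,E)$ on at most $n$ vertices satisfies $\kappa_{r+1}(V)\le(\varepsilon n)^{r+1}$, then it has an $r$-partition with $2e(B)\le e(M)+r\varepsilon n^2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
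For $r=1$ any edge will do, so let $r\ge2$. Write $m=n/\ell\le\delta n$ for the size of a part, and suppose that no edge is as required. By \eqref{eq:recursion}, for all edges $uv$ and all vertices $w$,
\begin{equation}\label{eq:few}
\kappa_{r-1}(N(u,v))\le\delta^{r+1}n^{r-1},\qquad
\kappa_r(N(w))\le\delta^{r+1}n^r,\qquad
\kappa_{r+1}(V)\le(\delta n)^{r+1}.
\end{equation}

Let $U$ be any union of parts. Since $G$ is $r$-dense, $|U|^2-e_G(U,U)\le|U|^2/r+m|U|$. Taking $S=T=U$ in \eqref{eq:identity}, we see that every $r$-partition satisfies
\begin{equation}\label{eq:variance}
2e(M[U])+\sum_{s=1}^r\Bigl(|U\cap X_s|-\frac{|U|}{r}\Bigr)^2\le2e(B)+\delta n^2.
\end{equation}
In particular $e(M)\le e(B)+\frac12\delta n^2$, so the partition given by Lemma~\ref{lem:partition} with $\varepsilon=\delta$ has $e(B)\le(r+\frac12)\delta n^2$.

From now on, fix an $r$-partition that minimises $e(B)$. The right-hand side of \eqref{eq:variance} is then at most $(2r+2)\delta n^2\le\eta^rn^2\le\eta^2n^2$. Consequently
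\begin{equation}\label{eq:structure}
e(M)\le\tfrac12\eta^rn^2,\qquad\text{and}\qquad
|U\cap X_s|\ge\frac{|U|}{r}-\eta n
\end{equation}
for every union of parts $U$ and every $s\in[r]$.

\begin{claim}\label{claim:local}
Every vertex $w$ has $\deg_B(w)<\eta n$. For every edge $uv$ of $G$, at least two classes contain fewer than $\eta n$ vertices of $N(u,v)$.
\end{claim}

\begin{proof}
Suppose that a set $S$ has at least $\eta n$ vertices in each of $k$ classes, where $1\le k\le r$. There are at least $(\eta n)^k$ ways to pick one vertex of $S$ from each of these classes, and a given missing edge occurs in at most $n^{k-2}$ of them. By \eqref{eq:structure},
\[
\kappa_k(S)\ge\bigl(\eta^k-\tfrac12\eta^r\bigr)n^k>\delta^{r+1}n^k.
\]
By \eqref{eq:few}, this is impossible for $S=N(u,v)$ and $k=r-1$, which gives the second assertion. It is also impossible for $S=N(w)$ and $k=r$, so $w$ has fewer than $\eta n$ neighbours in some class. Moving $w$ to that class cannot decrease $e(B)$, and the first assertion follows.
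\end{proof}

For each part $V_i$, choose an ordering of the classes along which $|V_i\cap X_s|$ is non-increasing. At least $\ell/r!\ge2$ parts receive the same ordering; let $U$ be their union. Then $|U|/r\ge5\eta n$, so by \eqref{eq:structure} every class has at least $4\eta n$ vertices in $U$. Let $B'=B[U]$, and let $M'$ consist of those edges of $M[U]$ whose ends lie in different parts. We compare $e(B')$ and $e(M')$ in two ways.

For distinct parts $V_i,V_j\subseteq U$, Chebyshev's sum inequality and the density condition give
\[
\sum_{s=1}^r|V_i\cap X_s||V_j\cap X_s|\ge\frac{m^2}{r}>m^2-e_G(V_i,V_j).
\]
Hence $e_B(V_i,V_j)>e_M(V_i,V_j)$ by \eqref{eq:identity}. Summing over these pairs yields $e(B')>e(M')$.

On the other hand, let $uv$ be an edge of $B'$. By Claim~\ref{claim:local}, some class $X_s$ other than the class of $u$ and $v$ contains fewer than $\eta n$ vertices of $N(u,v)$. Remove these vertices from $U\cap X_s$, together with the at most $2m\le\eta n$ vertices that share a part with $u$ or $v$. At least $2\eta n$ vertices remain, and each is joined in $M'$ to $u$ or to $v$. Therefore
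\[
2\eta n\cdot e(B')\le\sum_{uv\in E(B')}\bigl(\deg_{M'}(u)+\deg_{M'}(v)\bigr)
=\sum_{w\in U}\deg_{B'}(w)\deg_{M'}(w)\le\eta n\cdot2e(M'),
\]
where the last step uses Claim~\ref{claim:local} again. Thus $e(B')\le e(M')$, a contradiction.
\end{proof}

To pass from cliques to $H$ we use the standard counting form of a theorem of Erd\H{o}s \cite{Erdos64} on complete $r$-partite hypergraphs. It too is proved in Section~\ref{sect:missing}.

\begin{lemma}\label{lem:box}
Let $S_1,\dots,S_r$ be non-empty finite sets, and let $F\subseteq S_1\times\dots\times S_r$ have size at least $p|S_1|\cdots|S_r|$, where $p>0$. Draw $t$ elements from each $S_k$, uniformly and independently with repetition, and let $T_k$ be the set of elements drawn. Then $T_1\times\dots\times T_r\subseteq F$ with probability at least $p^{t^r}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $G=(V,E)$ be $r$-dense and $\ell$-partite. As in \cite{Pfender,NT}, we may assume that $G$ is balanced. Indeed, take a common multiple $m$ of the part sizes and replace each vertex of $V_i$ by $m/|V_i|$ twins. The densities are unchanged, and a transversal copy of $H$ in the new graph projects to one in the old. Put $n=|V|$.

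Call an edge $uv$ \emph{heavy} if $\kappa_{r-1}(N(u,v))\ge\gamma n^{r-1}$, and let $L$ be a maximal transversal matching of heavy edges. Then $|L|\ge\ell/4$. Otherwise $L$ would miss at least $\ell/2\ge1/\delta$ parts, and Proposition~\ref{prop:edge} would find an edge $uv$ in their union with $\kappa_{r-1}(N(u,v))>\delta^{r+1}(n/2)^{r-1}=\gamma n^{r-1}$, contrary to maximality.

Let $F\subseteq L\times V^{r-1}$ consist of the tuples $(uv,w_2,\dots,w_r)$ in which $u,v,w_2,\dots,w_r$ are pairwise adjacent. Then $|F|\ge\gamma|L|n^{r-1}$. Draw $T_1\subseteq L$ and $T_2,\dots,T_r\subseteq V$ as in Lemma~\ref{lem:box}, so that $T_1\times\dots\times T_r\subseteq F$ with probability at least $\gamma^{t^r}$.

List both ends of each of the $t$ edges drawn, followed by the $(r-1)t$ vertices drawn. Two given entries of this list lie in the same part with probability at most $4/\ell$: the probability is $0$ for the two ends of one draw from $L$, at most $1/|L|$ for ends of two different draws from $L$, and $1/\ell$ in every other case. So the probability that some two entries share a part is at most
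\[
\binom{(r+1)t}{2}\cdot\frac4\ell<\frac{2(r+1)^2t^2}{\ell}\le\gamma^{t^r}.
\]
Hence there is an outcome in which $T_1\times\dots\times T_r\subseteq F$ and all entries lie in different parts. Then $T_1$ is a matching of size $t$, each of $T_2,\dots,T_r$ has $t$ vertices, and any two of the sets $V(T_1),T_2,\dots,T_r$ are completely joined in $G$. Since $H[A_1]$ has at most $t$ components, each a vertex or an edge, it embeds in $T_1$. Mapping $A_k$ injectively into $T_k$ for $2\le k\le r$ completes a transversal copy of $H$.
\end{proof}

\section{Missing proofs}\label{sect:missing}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We use induction on $r$. For $r=1$ we have $2e(B)=\kappa_2(V)\le\varepsilon n^2$. For $r\ge2$, let $W\subseteq V$ be a largest set with $\kappa_r(W)\le(\varepsilon n)^r$, and put $X=V\setminus W$. A vertex $v$ of degree greater than $|W|$ has $\kappa_r(N(v))>(\varepsilon n)^r$, so by \eqref{eq:recursion} there are at most $\varepsilon n$ such vertices. Hence
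\[
2e(G[X])+e_G(X,W)=\sum_{v\in X}\deg_G(v)\le|X||W|+\varepsilon n^2.
\]
Take the $(r-1)$-partition of $G[W]$ given by induction, and add $X$ as a new class. This increases $2e(B)-e(M)$ by $2e(G[X])-\bigl(|X||W|-e_G(X,W)\bigr)\le\varepsilon n^2$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
For $0\le k\le r$, let $p_k$ be the probability that $T_1\times\dots\times T_r\subseteq F$ when we draw $t$ elements from each of $S_1,\dots,S_k$ and only one from each of the other sets. Then $p_0\ge p$. Fix $k\ge1$, and make the draws from all sets except $S_k$. Let $Z$ be the proportion of $x\in S_k$ for which the inclusion holds with $T_k=\{x\}$. By Jensen's inequality, $p_k=\mathbb E[Z^t]\ge(\mathbb E Z)^t=p_{k-1}^t$. It follows that $p_r\ge p^{t^r}$.
\end{proof}

\section{Concluding remarks}\label{sect:concluding}

For fixed $r$, Theorem~\ref{thm:key} allows $C(H)=\exp\bigl(O(v(H)^r)\bigr)$ in Theorem~\ref{thm:main}. When $r\ge2$, a routine random construction shows that $C(H)$ must sometimes be at least exponential in $v(H)$. Take a complete $\ell$-partite graph with parts of size $r$, and independently delete one uniformly random edge between every two parts. All densities equal $1-r^{-2}>1-r^{-1}$. If $r\ell\le e^{a/(2r^2)}$, then the expected number of transversal copies of $K_{a,a}$ is at most $(r\ell)^{2a}(1-r^{-2})^{a^2}<1$, so some outcome has none. That outcome contains no $K_{2ra,2ra}$, since each side of such a copy would meet at least $2a$ parts. In particular, it avoids the almost colour-critical graph on $2r^2a$ vertices obtained by adding an edge to the complete $r$-partite graph with classes of size $2ra$. We have made no attempt to close the gap between these two bounds.

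Only the strict density condition in the definition of $d_\ell(H)$ has been considered here. For descriptions of the extremal graphs when densities equal to $1-\frac1r$ are allowed, see \cite{Pfender} and \cite[Theorems 1.4 and 1.5]{NT}.

\end{document}
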